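\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\oP}{\overline P}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Bad}{B^{\rm ad}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
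\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Quiver varieties and path realizations]
{Quiver Varieties and Path Realizations\\ arising from Invariant Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simply-laced affine algebra with McKay group
$\Gamma\subset SL_2$. To each semi-invariant $F$ of $\Gamma$ and each level
we attach a finite crystal. We prove that the filtration by powers of $F$
gives a crystal isomorphism from the quiver variety realization of every
$B(\lambda)$ of that level to a path realization. Suitable choices of $F$
give the adjoint crystals of all levels, all Kirillov--Reshetikhin crystals
of types $A$ and $D$, and all those of level one. By folding, we obtain an
explicit formula for the adjoint path of an element of $B(\Lambda_0)$ in
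every affine type.
\end{abstract}

\maketitle

\section*{Introduction}

A {\it perfect crystal} $B$ of level $\ell$ turns each highest weight
crystal $B(\lambda)$ of that level into a set of semi-infinite words in
$B$. This is the {\it path realization} of \cite{KMN1}. The main examples
are the {\it adjoint crystals} of \cite{BFKL}, which exist in every affine
type, and the Kirillov--Reshetikhin (KR) crystals $B^{r,\ell}$. In
simply-laced type and at arbitrary level, the latter are known to be perfect
in types $A$ and $D$ \cite{FOS} and at minuscule nodes \cite{Hi}. A uniform
construction of them is an open problem; see \cite{JaS}.

In simply-laced type, $B(\lambda)$ is also the set $\BB(\lambda)$ of
irreducible components of Nakajima's Lagrangian quiver varieties
\cite{KS,N,Sa}. Kang and Park \cite{KP} showed how to read the adjoint path
of a component from a generic point, for $\lambda=\Lambda_0$ in type
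$A_n^{(1)}$, and pointed to the other affine types as a goal. Park \cite{P}
extended their theorem to all levels in type $A_n^{(1)}$, and this is the
strongest earlier result known to us. Both theorems use the two commuting
operators $x,\overline x$ of the cyclic quiver.

In this paper we pass to $\C[[x,y]]$ by the McKay correspondence and replace
$x\overline x$ by an arbitrary semi-invariant $F$. We prove the following.
\begin{enumerate}
\item In every simply-laced type, certain modules of rank $\ell$ on the
curve $F=0$ form a finite crystal $\cB_\ell(F)$. For every $\lambda$ of
level $\ell$, the filtration by powers of $F$ identifies $\BB(\lambda)$ with
the crystal of $\lambda$-paths in $\cB_\ell(F)$ (Theorem \ref{main} and
Corollary \ref{paths}).
\item For every node $r\ne0$ there is an $F_r$ such that $\cB_\ell(F_r)$
satisfies all the combinatorial axioms of a perfect crystal, for all $\ell$.
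It is $B^{r,\ell}$ if the type is $A$ or $D$, if $\ell=1$, or if $r$ is
minuscule or adjoint (Theorems \ref{KR} and \ref{adjoint}). In particular
the adjoint KR crystals of types $E_{6,7,8}^{(1)}$ are perfect at all
levels.
\item The formula of \cite{KP} has a counterpart for the adjoint crystal of
{\it every} quantum affine algebra (Corollary \ref{formula} and Theorem
\ref{alltypes}).
\end{enumerate}
Two limits should be stated. For $\ell\ge2$ and the remaining nodes of type
$E$, we obtain the crystal and the path realization, but we do not prove
that $\cB_\ell(F_r)$ is the crystal of a module. Outside simply-laced type
we treat only the adjoint crystal of level one.

The description of quiver varieties by submodules is well known
\cite{SaT,SvT}, and Lemma \ref{Savage} is due to Savage \cite{Sv}.
Equivariant modules on the curves $x^k=y^{n-k}$ were used in \cite{JKS} to
categorify Grassmannian cluster algebras. A different geometric model of the
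KR crystals of type $A$ is given in \cite{KuS}. The isomorphism in Lemma
\ref{core} is of the kind studied by Kang and Kashiwara \cite{KK}. The idea
of recognizing a KR crystal from a Demazure crystal and from branching rules
comes from \cite{FSS,JoS,OS}.

\section{Quantum Affine Algebras and Perfect Crystals}

Until the end of Corollary \ref{formula}, $\g$ is of type $A_n^{(1)}$,
$D_n^{(1)}$ or $E_n^{(1)}$. Let $I$ be its index set, $I_0=I\setminus\{0\}$,
$Q$ the root lattice, $\delta=\sum a_i\alpha_i$, $c=\sum a_ih_i$ and
$\theta=\delta-\alpha_0$. Weights of crystals are taken in
$\bigoplus\Z\Lambda_i$, and $\cl$ is the projection to this lattice. We put
$\varpi_r=\Lambda_r-a_r\Lambda_0$ and use the pairing
$(\Lambda_i,\alpha_j)=\delta_{ij}$.

In all our crystals, $\ve_i(b)$ and $\vp_i(b)$ count how often $\te_i$ and
$\tf_i$ can be applied to $b$. We write $\ve=\sum\ve_i\Lambda_i$ and
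$\vp=\sum\vp_i\Lambda_i$. On $b\otimes b'$ the operator $\tf_i$ acts on $b$
if $\vp_i(b)>\ve_i(b')$, and on $b'$ otherwise. A crystal is {\it regular}
if for each $J\subsetneq I$ it is, as a $J$-crystal, a union of crystals of
finite-dimensional modules. A finite regular crystal is {\it simple} if the
weights of its extremal elements form one Weyl group orbit and have
multiplicity one. We use the following facts.
\begin{enumerate}
\item[(C1)] It suffices to check regularity for $|J|\le2$
\cite[Proposition 2.4.4]{KMN1}.
\item[(C2)] Simple crystals are connected, and their tensor products are
simple \cite[\S1]{AK}.
\item[(C3)] In a connected finite regular crystal, any element can be
reached from any other by the $\tf_i$ alone \cite[\S3]{KK}.
\end{enumerate}

\begin{Def}
A finite crystal $B$ is {\it perfect of level $\ell$} if it is the crystal
of a $U_q'(\g)$-module and the following hold:
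\begin{enumerate}
\item[(P1)] $B\otimes B$ is connected;
\item[(P2)] $\wt(B)\subset\mu-\sum_{i\ne0}\Z_{\ge0}\alpha_i$ for a weight
$\mu$ of multiplicity one;
\item[(P3)] $\langle c,\ve(b)\rangle\ge\ell$ for all $b$;
\item[(P4)] $\ve$ and $\vp$ map $\{b\mid\langle c,\ve(b)\rangle=\ell\}$
bijectively to the dominant weights of level $\ell$.
\end{enumerate}
\end{Def}

Assume (P4) and let $b_\lambda$ be the element with $\vp(b_\lambda)=\lambda$.
Put $\lambda_0=\lambda$ and $\lambda_{k+1}=\ve(b_{\lambda_k})$. A
{\it $\lambda$-path} is a sequence $(\dots,p_1,p_0)$ in $B$ with
$p_k=b_{\lambda_k}$ for $k\gg0$. A path realization is obtained by iterating
isomorphisms $B(\lambda)\cong B(\lambda_1)\otimes B$. Such an isomorphism is
unique if it exists.

The crystal $B^{r,\ell}$ of the KR module of highest weight $\ell\varpi_r$
exists (with bases taken modulo signs) if $\ell=1$ \cite{K02}, if $a_r=1$ or
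$r$ is adjacent to $0$ \cite{KMN2}, and in type $D$ \cite{OS}. For simple KR
crystals the $R$-matrix gives an isomorphism $B\otimes B'\cong B'\otimes B$
\cite[\S4]{KMN1}.

\section{Crystals of Generic Modules}

Let $\Gamma\subset SL_2(\Qb)$ be the McKay group of $\g$. Its irreducible
representations are $S_i$ $(i\in I)$, where $\dim S_i=a_i$ and $S_0$ is
trivial. Let $R=\C[[x,y]]$, with maximal ideal $\m$. A {\it module} is a
finitely generated module over $A=R\rtimes\Gamma$, and $\Hom$ and $\Ext$ are
taken over $A$. The projective cover of $S_i$ is $P_i=R\otimes S_i$. For
dominant $\lambda$ we put
$P_\lambda=\bigoplus P_i^{\oplus\langle h_i,\lambda\rangle}$. The Koszul
complex gives
\[
\Ext^k(S_i,M)\cong\Ext^{2-k}(M,S_i)^*,\qquad \Ext^1(S_i,S_i)=0 .
\]
So $M$ has no simple submodule if and only if its projective dimension is at
most one. Let $\cC$ be the class of such modules. For $M\in\cC$ put
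\[
\vp_i(M)=\dim\Hom(M,S_i),\quad \ve_i(M)=\dim\Ext^1(S_i,M),\quad
\wt M=\vp(M)-\ve(M).
\]
The minimal resolution of $M$ is $0\to P_{\ve(M)}\to P_{\vp(M)}\to M\to0$.
Thus $\wt M$ is the class of $M$ in the Grothendieck group, where
$[P_i]=\Lambda_i$ and $[S_i]=\cl\alpha_i$.

We use generic points in Weil's sense. A {\it field} will be a countable
algebraically closed subfield of $\C$. We write $K(v)$ for the smallest
field containing $K$ and the coordinates of $v$, and $t_K(v)$ for its
transcendence degree over $K$. Every module is defined over some field $K$,
and the spaces $\Hom$ and $\Ext^1$ between modules defined over $K$ have
countable topological bases defined over $K$. An element is {\it generic} if
its coordinates are algebraically independent over $K$. Generic elements
exist and are conjugate under $\Aut(\C/K)$. Given a continuous linear
surjection defined over $K$, an element is generic if and only if its image
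$v'$ is generic and it is generic in its fibre over $K(v')$. Unless a field
is named, each generic choice is made over a field of definition of all the
earlier data.

\begin{Lem}\label{exchange}
Let $\partial:H\to\Hom_\C(U,U')$ be a continuous linear surjection defined
over $K$, where $\dim U'<\dim U<\infty$. For $(v,u)\in H\times U$ the
following are equivalent:
\begin{enumerate}
\item[(a)] $v$ is generic and $u$ is generic in $\ker\partial v$;
\item[(b)] $u$ is generic and $v$ is generic subject to $(\partial v)u=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Splitting off $\ker\partial$, we may assume that $\partial$ is bijective.
The variety $\{(v,u)\mid u\ne0,\ (\partial v)u=0\}$ is a vector bundle over
$U\setminus\{0\}$ and dominates $H$. Each condition says that $(v,u)$ is a
generic point of it.
\end{proof}

Fix a field $\kk$. The {\it type} $[M]$ of $M\in\cC$ is the orbit of its
isomorphism class under $\Aut(\C/\kk)$. Types of pairs $M_1\subset M$ are
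defined in the same way. If $\vp_i(M)>0$, the kernel $M_1$ of a generic map
$M\to S_i$ gives a pair which we call {\it generic from above}, and we put
$\tf_i[M]=[M_1]$. If $\ve_i(M_1)>0$, a generic class in $\Ext^1(S_i,M_1)$
gives a pair $M_1\subset M$ in $\cC$ which we call {\it generic from below},
and we put $\te_i[M_1]=[M]$. In either case $\vp_i(M_1)=\vp_i(M)-1$ and
$\ve_i(M_1)=\ve_i(M)+1$.

\begin{Def}
A set of types is {\it balanced} if, for each $i$, its members produce the
same types of pairs from above as from below.
\end{Def}

A balanced set is a crystal under $\te_i,\tf_i$. Given two types $b',b''$,
choose representatives $M',M''$ over fields that are algebraically
independent over $\kk$. Let $b'*b''$ be the type of the middle term of
\[
0\to M'\to M\to M''\to0
\]
for a generic class $\xi\in\Ext^1(M'',M')$. The two fields are linearly
disjoint over $\kk$, so $b'*b''$ does not depend on the choices.

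\begin{Prop}\label{tensor}
On the tensor product of two balanced sets, the map
$b'\otimes b''\mapsto b'*b''$ preserves $\wt,\ve_i,\vp_i$ and commutes with
$\tf_i$.
\end{Prop}
\begin{proof}
Write $S=S_i$ and consider the exact sequence
\[
0\to\Hom(M'',S)\to\Hom(M,S)\to\Hom(M',S)
\xrightarrow{\ \partial\xi\ }\Ext^1(M'',S).
\]
The map $\xi\mapsto\partial\xi$ is obtained by applying the right exact
functor $\Ext^1(M'',-)$ to the surjection $M'\to S^{\oplus\vp_i(M')}$, so it
is onto. Hence $\partial\xi$ has maximal rank, and
\[
\vp_i(M)=\vp_i(M'')+\max\{0,\vp_i(M')-\ve_i(M'')\}.
\]
As weights are additive, this proves the first claim. Let $\psi:M\to S$ be
generic.

Suppose that $\vp_i(M')>\ve_i(M'')$. Then $\psi'=\psi|_{M'}$ is generic in
$\ker\partial\xi$. By Lemma \ref{exchange}, $\psi'$ is generic and $\xi$ is
generic in $\ker\psi'_*$. For $M_1'=\ker\psi'$ we have the exact sequence
\[
\Hom(M'',S)\to\Ext^1(M'',M_1')\to\Ext^1(M'',M')
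\xrightarrow{\ \psi'_*\ }\Ext^1(M'',S).
\]
The module $\ker\psi$ is an extension of $M''$ by $M_1'$ whose class $\xi_1$
lifts $\xi$. Changing $\psi$ by an element of $\Hom(M'',S)$ changes $\xi_1$,
up to sign, by the image of that element. So $\xi_1$ is generic among the
lifts of $\xi$, hence generic. Thus $[\ker\psi]=(\tf_ib')*b''$.

Suppose that $\vp_i(M')\le\ve_i(M'')$ and $\vp_i(M'')>0$. Then $\psi$ comes
from a generic map $M''\to S$ with kernel $M_1''$, and the class $\xi_1$ of
$\ker\psi$ is the restriction of $\xi$ to $M_1''$. Since the second set is
balanced, we may regard $M_1''$ as given and the class
$\eta\in U=\Ext^1(S,M_1'')$ of $M''$ as generic. By the long exact sequence,
$\xi_1$ is generic subject to $\xi_1\eta=0$ in $U'=\Ext^2(S,M')$. Here
\[
\dim U=\ve_i(M'')+1>\vp_i(M')=\dim U'.
\]
The map $\Ext^1(M_1'',M')\to\Hom_\C(U,U')$ is a connecting map for the
universal extension $0\to M_1''\to\widetilde M\to U\otimes S\to0$. It is
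onto because $\widetilde M\in\cC$. By Lemma \ref{exchange}, $\xi_1$ is
generic, so $[\ker\psi]=b'*(\tf_ib'')$.
\end{proof}

\section{Geometric Construction of Highest Weight Crystals}

For a module $T$ of finite length put $\udim T=\sum[T:S_i]\alpha_i$. Let
\[
Z(\lambda,\alpha)=\{\text{submodules }E\subset P_\lambda\mid
\udim P_\lambda/E=\alpha\}.
\]
Modules of finite length correspond to nilpotent representations of the
preprojective algebra \cite{CBH}. The dual of a stable framed representation
is a surjection $P_\lambda\to T$. So $Z(\lambda,\alpha)$ is Nakajima's
Lagrangian quiver variety (cf.\ \cite{SvT}), denoted
$\Lambda(\lambda,\alpha)$ in \cite{KP}. It is defined over $\Qb$, and by
\cite{N} it is empty or of pure dimension
\[
d(\lambda,\alpha)=(\lambda,\alpha)-\tfrac12(\alpha,\alpha).
\]
Thus $E$ is a generic point of a component if and only if
$t_\kk(E)=d(\lambda,\alpha)$.

\begin{Thm}[\cite{Sa}]
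The set $\BB(\lambda)$ of irreducible components of all the
$Z(\lambda,\alpha)$ is a crystal isomorphic to $B(\lambda)$. If $E$ is
generic in $X$, then $\ve_i(X)=\dim\Hom(S_i,P_\lambda/E)$, and $\tf_iX$ is
the component containing the kernel of a generic nonzero map $E\to S_i$.
\end{Thm}

\begin{Lem}\label{balanced}
The map sending a component to the type of its generic point identifies the
crystal $\BB(\lambda)$ with a balanced set.
\end{Lem}
\begin{proof}
The reflexive hull of $E$ is $P_\lambda$, so isomorphic points differ by
$\Aut(P_\lambda)$. This group acts through a connected algebraic group and
hence preserves components, as does $\Aut(\C/\kk)$. So the map is injective.
It preserves $\wt$ and $\ve_i$, since
$\Hom(S_i,P_\lambda/E)=\Ext^1(S_i,E)$.

Let $E_1\subset E$ with $E\in Z(\lambda,\alpha)$ and $E/E_1\cong S_i$.
Choosing either member first, we see that $t_\kk(E_1,E)$ is at most each side
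of the identity
\[
d(\lambda,\alpha)+\vp_i(E)-1=d(\lambda,\alpha+\alpha_i)+\ve_i(E_1)-1 .
\]
It equals the left side exactly when $E$ is generic and the pair is generic
from above. It equals the right side exactly when $E_1$ is generic and the
pair is generic from below.
\end{proof}

\section{Quiver Varieties and the Crystal of a Semi-invariant}

Let $0\ne F\in\m$ be a {\it semi-invariant}, meaning that $\C F$ is
$\Gamma$-stable. We take $\kk$ to contain its coefficients. Tensoring with
$\C F$ defines a diagram automorphism $\tau$ with
$FP_\lambda\cong P_{\tau\lambda}$. Put $\oP_\lambda=P_\lambda/FP_\lambda$.
Then $\vp(\oP_\lambda)=\lambda$ and $\ve(\oP_\lambda)=\tau\lambda$.

\begin{Def}
For $\ell\ge1$, let $\cB_\ell(F)$ be the smallest set of types that contains
$[(R/F)^{\oplus\ell}]$ and is stable under all $\te_i$ and $\tf_i$.
\end{Def}

Choose $z\in\m^\Gamma$ coprime to $F$. A module in $\cC$ killed by $F$ is
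free of finite rank over $\C[[z]]$. Let $\cN_\ell$ be the class of such
modules $N$ with $N[z^{-1}]\cong(R/F)[z^{-1}]^{\oplus\ell}$.

Since $\Gamma$ acts freely away from the origin, the invariants of $P_i$
generate a submodule of finite colength. So $a_i$ general invariants give a
map $P_0^{\oplus a_i}\to P_i$ with determinant coprime to $F$, and
$P_i/FP_i\in\cN_{a_i}$. Fix $\lambda$ of level $\ell$ and write
$P=P_\lambda$, $\oP=\oP_\lambda$. It follows that $\cN_\ell$ consists of the
modules isomorphic to submodules $N\subset\oP$ of finite colength. For such
a submodule put
\[
\beta(N)=\udim\oP/N,\qquad n(N)=\dim\Hom(N,\oP)/\End(N).
\]
We view $N$ as a point of $Z(\lambda,\beta(N))$ through its preimage in $P$.

\begin{Lem}\label{index}
The number $n(N)-d(\lambda,\beta(N))$ depends only on the isomorphism class
of $N$.
\end{Lem}
\begin{proof}
Let $N'=hN$ with $h\in\Aut(\oP[z^{-1}])$. For a module $L$, let $v(L)$ be
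the valuation of the determinant of $h$ on the $\C((z))$-vector space
$\Hom(L,\oP[z^{-1}])$. It is the relative index of the lattices $\Hom(L,N')$
and $\Hom(L,N)$. It is additive and depends only on $(L/FL)[z^{-1}]$. So
$v(P_i)=a_iv$ and $v(N)=\ell v$, where $v=v(P_0)$. This gives
$\beta(N')=\beta(N)+v\delta$ and $n(N')=n(N)+\ell v$. Finally,
$d(\lambda,\beta+v\delta)=d(\lambda,\beta)+\ell v$.
\end{proof}

\begin{Lem}\label{images}
Let $N\in\cN_\ell$, and let $H\subset\Hom(N,\oP)$ be an $\End(N)$-submodule
of finite codimension $e$, both defined over $K$. A generic element of $H$
is injective. For every injective $\iota\in H$ we have
\[
t_K(\iota N)\le n(\iota N)-e,
\]
with equality if and only if $\iota N$ is the image of a generic element of
$H$.
\end{Lem}
\begin{proof}
A map $N\to\oP$ is injective if and only if its cokernel has finite length.
By Nakayama's lemma, a cokernel of length less than $m$ can be computed
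modulo $z^m$, and having such a cokernel is an open condition. As $H$
contains a power of $z$ times any injection, the first claim follows.

Take $m$ larger than the colength of $\iota N$ and so large that
$z^m\Hom(N,\oP)\subset H$. In $H_m=H/z^m\Hom(N,\oP)$, the maps $\iota'$ with
$\beta(\iota'N)=\beta(\iota N)$ form a locally closed set $U$ defined over
$K$, and $\iota'\mapsto\iota'N$ is a morphism on $U$. Its fibre through
$\iota'$ is open in the image of $\iota'\End(N)$. By Lemma \ref{index} every
fibre therefore has codimension $n(\iota N)-e$ in $H_m$. So the image of $U$
has dimension at most $n(\iota N)-e$, with equality exactly when $U$ is dense
in $H_m$. In that case the image is irreducible, and its generic points are
the images of generic elements.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $0\ne F\in\m$ be a semi-invariant and let $\ell\ge1$.
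\begin{enumerate}
\item[(a)] The set $\cB_\ell(F)$ is balanced. For every dominant $\lambda$
of level $\ell$ there is a crystal isomorphism
\[
\BB(\lambda)\xrightarrow{\ \sim\ }\BB(\tau\lambda)\otimes\cB_\ell(F),\qquad
[E]\mapsto[E\cap FP_\lambda]\otimes[E/(E\cap FP_\lambda)],
\]
whose inverse is $X'\otimes b\mapsto X'*b$.
\item[(b)] If $F'$ is another such semi-invariant, then
$\cB_\ell(FF')\cong\cB_\ell(F')\otimes\cB_\ell(F)$.
\item[(c)] The crystal $\cB_\ell(F)$ is finite, connected and regular. It
satisfies {\rm(P1)}, {\rm(P3)} and {\rm(P4)}, with
$b_\lambda=[\oP_\lambda]$.
\end{enumerate}
\end{Thm}

\begin{proof}
For the type $b$ of a module in $\cN_\ell$, let $N_0\subset\oP$ be the image
of a generic map from a representative of $b$. Put
\[
\Delta(b)=d(\lambda,\beta(N_0))-t_\kk(N_0)\ge0,\qquad
\cB^\lambda=\{b\mid\Delta(b)=0\}.
\]
We first prove (a) with $\cB^\lambda$ in place of $\cB_\ell(F)$.

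\smallskip
{\it Step 1: a dimension count.} Let $E\in Z(\lambda,\alpha)$ be any point.
Put
\[
E'=E\cap FP,\quad T'=FP/E',\quad\alpha'=\udim T',\quad N=E/E'\subset\oP .
\]
Then $\alpha=\alpha'+\beta(N)$ and $\wt N=\lambda-\tau\lambda-\cl\beta(N)$,
so that
\begin{equation}\label{dadd}
d(\lambda,\alpha)=d(\tau\lambda,\alpha')+d(\lambda,\beta(N))+(\wt N,\alpha').
\end{equation}
Let $N_0\subset\oP$ be isomorphic to $N$, and let $K=\kk(N_0)$. As $F$ kills
$N_0$, the map $\Ext^1(N_0,FP)\to\Ext^1(N_0,P)$ is zero. Hence
$\Ext^1(N_0,FP)=\Hom(N_0,\oP)$, and we have an exact sequence
\[
0\to\Hom(N_0,T')\to\Ext^1(N_0,E')\to\Hom(N_0,\oP)\to\Ext^1(N_0,T')\to0 .
\]
Let $H$ be the image of the middle map. If $\xi\in\Ext^1(N_0,E')$ maps to an
injection $\iota$, its middle term embeds in $P$ as a submodule $E_\xi$ with
$E_\xi\cap FP=E'$ and image $\iota N_0$ in $\oP$. The given $E$ arises in
this way. The submodules with the same $E'$ and $N$ as $E$ form an affine
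space under $\Hom(N,T')$. Together with Lemma \ref{images}, this gives
\begin{align*}
t_K(E')&\le d(\tau\lambda,\alpha'),\\
t_{K(E')}(N)&\le n(N)-\dim\Ext^1(N,T'),\\
t_{K(E',N)}(E)&\le\dim\Hom(N,T').
\end{align*}
The projective resolution of $N$ shows that
$\dim\Hom(N,T')-\dim\Ext^1(N,T')=(\wt N,\alpha')$. Adding the three bounds
and using \eqref{dadd} and Lemma \ref{index}, we get
\begin{equation}\label{bound}
t_K(E)\le d(\lambda,\alpha)+n(N_0)-d(\lambda,\beta(N_0)).
\end{equation}
Equality holds exactly when $E'$ is generic over $K$ in a component, $N$ is
the image of a generic element of $H$, and $E$ is generic in its affine
space. The last two conditions say that $E=E_\xi$ for a generic $\xi$.
Computing $t_\kk(E,N_0)$ in two ways and using Lemma \ref{images} again, we
also get
\begin{equation}\label{twoways}
t_\kk(E)=t_K(E)+t_\kk(N_0)-t_{\kk(E)}(N_0)\ge t_K(E)+t_\kk(N_0)-n(N_0).
\end{equation}
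Here equality holds if $N_0$ is the image of a map $N\to\oP$ generic over
$\kk(E)$.

\smallskip
{\it Step 2: the bijection.} Let $E$ be generic in a component, and choose
$N_0$ as in the last sentence. Then \eqref{bound} and \eqref{twoways} give
\[
d(\lambda,\alpha)=t_\kk(E)\le d(\lambda,\alpha)-\Delta([N]).
\]
So $[N]\in\cB^\lambda$ and \eqref{bound} is an equality. Hence
$[E']\in\BB(\tau\lambda)$ and $[E]=[E']*[N]$.

Conversely, let $X'\in\BB(\tau\lambda)$ and $b\in\cB^\lambda$. Choose $N_0$
as in the definition of $\Delta(b)$, then $E'\in X'$ generic over
$K=\kk(N_0)$, then a generic $\xi$. For $E=E_\xi$ the bound \eqref{bound} is
an equality, so \eqref{twoways} gives $t_\kk(E)\ge d(\lambda,\alpha)$. Thus
$X'*b\in\BB(\lambda)$. The type of $E$ determines those of $E'$ and $N$,
because $P$ is the reflexive hull of $E$. So the two maps in (a) are inverse
bijections between $\BB(\lambda)$ and $\BB(\tau\lambda)\times\cB^\lambda$.

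\smallskip
{\it Step 3: the crystal structure.} Fix $i$ and choose $X'$ with
$\vp_i(X')=0$. Let $b\in\cB^\lambda$, and let $E$ be generic in $X'*b$. Then
$\Hom(E',S_i)=0=\Ext^2(S_i,E')$. Hence, for every module $M\supset E'$, we
have $\Hom(M,S_i)=\Hom(M/E',S_i)$, and $\Ext^1(S_i,M)$ maps onto
$\Ext^1(S_i,M/E')$.

Form a generic pair $E_1\subset E_2$ from $E$, either from above (if
$\vp_i(b)>0$) or from below (if $\ve_i(b)>0$). In both cases $E'\subset E_1$
and $E_2/E'\in\cC$, so $E_1\cap FP=E_2\cap FP=E'$. By the proof of Lemma
\ref{balanced}, $E_1$ and $E_2$ are generic points, and the pair is generic
from both sides. By the previous paragraph the pair $E_1/E'\subset E_2/E'$
is also generic from both sides, and by Step 2 its members have types in
$\cB^\lambda$. So $\cB^\lambda$ is balanced. By Proposition \ref{tensor} the
bijection is a crystal isomorphism.

\smallskip
{\it Step 4: independence of $\lambda$.} Each $u_{\tau\lambda}\otimes b$ can
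be raised to the highest weight element, so $\cB^\lambda$ is connected. To
prove $\cB^\lambda=\cB_\ell(F)$, it is thus enough to show
$\Delta([\oP_\nu])=0$ for every dominant $\nu$ of level $\ell$.

Let $N_0$ be the image of a generic map $\oP_\nu\to\oP$, and put
$\beta=\beta(N_0)$. The module $\oP_\nu$ is defined over $\kk$ and
projective over $A/FA$. So $t_\kk(N_0)=n(N_0)=(\nu,\beta)$ by Lemma
\ref{images}. For $\gamma=\lambda-\nu$ we have $\cl\beta=\gamma-\tau\gamma$.
Since $\tau$ is an isometry on weights of level zero,
\[
\Delta([\oP_\nu])=(\gamma,\gamma-\tau\gamma)
-\tfrac12(\gamma-\tau\gamma,\gamma-\tau\gamma)=0 .
\]
This proves (a).

\smallskip
{\it Step 5: products.} Apply (a) to $FF'$, and also to $F$ and then $F'$.
Both results have first factor $[E\cap FF'P]$. If $N=E/(E\cap FF'P)$ and
$N'$ is the kernel of $F'$ on $N$, then $N'=(E\cap FP)/(E\cap FF'P)$. So the
two isomorphisms differ by $1\otimes\kappa$, where
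$\kappa[N]=[N']\otimes[N/N']$. Hence $\kappa$ is a weight-preserving
bijection. Taking a first factor with $\vp_i=0$ shows that it commutes with
$\tf_i$. This proves (b), and the case $F'=F$ gives (P1).

\smallskip
{\it Step 6: the rest of {\rm(c)}.} A module $N\in\cN_\ell$ is a quotient of
$\oP_{\vp(N)}$. Comparing ranks over $\C[[z]]$ gives
$\langle c,\vp(N)\rangle\ge\ell$, with equality only if
$N\cong\oP_{\vp(N)}$. As $\wt N$ has level zero, (P3) and (P4) follow from
Step 4.

Given $J\subsetneq I$, choose a dominant $\nu$ whose restriction to $J$ is
dual to that of $\tau\lambda$. Then $B(\nu)\otimes B(\tau\lambda)$ has a
one-element $J$-component. So $\cB_\ell(F)$ is isomorphic to a union of
$J$-components of
$B(\nu)\otimes B(\tau\lambda)\otimes\cB_\ell(F)\cong B(\nu)\otimes B(\lambda)$.
Hence it is regular.

It remains to prove finiteness. Let $\mathfrak a\subset R$ be the common
annihilator of the modules $P/E$, where $E$ runs over all points of the
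components $u_{\tau\lambda}*b$. It contains $F$. It suffices to show that it
has finite colength, for then only finitely many $\alpha$ occur. For
$g\in(\m^3)^\Gamma$ consider the derivation $D=g_x\partial_y-g_y\partial_x$.
The automorphisms $\exp(tD)$ commute with $\Gamma$ and give an algebraic
action of $\C$ on each $Z(\lambda,\alpha)$. They preserve components, so
$D\mathfrak a\subset\mathfrak a$. Suppose that $\mathfrak a\subset(p)$ with
$p$ prime. Applying $D$ to an element of $\mathfrak a$ of least $p$-adic
order shows that $p$ divides $Dp$. So $g$ is constant along the branch $p=0$,
that is, $g\in(p)$. This is impossible, because $(\m^3)^\Gamma$ generates an
ideal of finite colength.
\end{proof}

Iterating (a) gives the path of a component.

\begin{Cor}\label{paths}
Let $E$ be a generic point of $X\in\BB(\lambda)$. Put $T=P_\lambda/E$ and
$T_k=F^kT/F^{k+1}T$. The isomorphism from $\BB(\lambda)$ to the crystal of
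$\lambda$-paths in $\cB_\ell(F)$ sends $X$ to $(\dots,p_1,p_0)$, where
\[
p_k=\bigl[\ker\bigl(F^kP_\lambda/F^{k+1}P_\lambda\to T_k\bigr)\bigr].
\]
In particular
\[
\wt p_k=\tau^k\lambda-\tau^{k+1}\lambda-\cl(\udim T_k),\qquad
\ve_i(p_k)\ge\dim\Hom(S_i,T_k).
\]
\end{Cor}

On the quiver representation dual to $T$, the layer dual to $T_k$ is
$\ker F^{k+1}/\ker F^k$. For cyclic $\Gamma$ and $F=xy$ this is the
filtration used in \cite{KP}.

The component $u_{\tau\lambda}*b$ determines $b$, and it depends only on the
type of $b$ over $\Qb$. So distinct elements of $\cB_\ell(F)$ remain distinct
as types over $\Qb$, and the crystal does not depend on $\kk$.

\section{Quiver Varieties and Kirillov--Reshetikhin Crystals}

For $M\in\cC$ let $I_iM$ be the intersection of the kernels of all maps
$M\to S_i$. Its type is $\tf_i^{\max}[M]$. For a reduced word
$w=s_{i_m}\cdots s_{i_1}$, the module $E_w=I_{i_m}\cdots I_{i_1}P_\lambda$ is
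therefore the only point of the component of extremal weight $w\lambda$. Let
$B_w(\lambda)\subset\BB(\lambda)$ be the Demazure crystal.

\begin{Lem}[\cite{Sv}]\label{Savage}
A component lies in $B_w(\lambda)$ if and only if its generic point contains
$E_w$.
\end{Lem}
\begin{proof}
This is clear for $w=1$. If $s_iw>w$, then $X\in B_{s_iw}(\lambda)$ if and
only if $\te_i^{\max}X\in B_w(\lambda)$ \cite{K93}. Let $E$ be generic in
$X$. The largest $\widehat E\subset P_\lambda$ with $\widehat E/E$ a sum of
copies of $S_i$ is generic in $\te_i^{\max}X$. We have $E\supset I_iE_w$ if
and only if $\widehat E\supset E_w$, so the claim follows by induction.
\end{proof}

Let $r\in I_0$, and let $w_0$ be the longest element of the finite Weyl
group. Choose $s\in I$ with $a_s=1$ and $w$ with
$\cl(w\Lambda_s)=\Lambda_0+w_0\varpi_r$. Identify $P_s$ with $R$, so that
$E_w\subset P_s$ becomes an ideal $\mathfrak j_r$ and the invariants of $P_s$
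become semi-invariants with $\tau(s)=0$. We define $F_r$ to be an element of
$E_w^\Gamma$ that is generic over $\Qb$.

\begin{Prop}\label{Demazure}
For all $r$ and $\ell$, the isomorphism of Theorem \ref{main} identifies
$B_w(\ell\Lambda_s)$ with $u_{\ell\Lambda_0}\otimes\cB_\ell(F_r)$. The
crystal $\cB_\ell(F_r)$ satisfies {\rm(P1)--(P4)}, with $\mu=\ell\varpi_r$.
\end{Prop}
\begin{proof}
Let $P=P_s^{\oplus\ell}$. A component lies in
$u_{\ell\Lambda_0}\otimes\cB_\ell(F_r)$ exactly when all its points contain
$F_rP$. Components are defined over $\Qb$, so the same then holds for all
conjugates of $F_r$. These span $E_w^\Gamma$, which generates $E_w$ because
$\vp_i(E_w)=0$ for $i\ne0$. So the condition is that all points contain
$\mathfrak j_rP=E_w^{\oplus\ell}$, and Lemma \ref{Savage} applies. Property
(P2) holds because this Demazure module is a quotient of the local Weyl
module of highest weight $\ell\varpi_r$ \cite{FL07}.
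\end{proof}

\begin{Thm}\label{KR}
We have $\cB_\ell(F_r)\cong B^{r,\ell}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell=1$;
\item[(b)] $a_r=1$, which includes all nodes of type $A_n^{(1)}$;
\item[(c)] $\g$ is of type $D_n^{(1)}$.
\end{enumerate}
\end{Thm}
\begin{proof}
(a) By \cite{K94}, the connected component of $u_\lambda\otimes u_{-\nu}$ in
$B(\lambda)\otimes B(-\nu)$ depends only on $\lambda-\nu$, and it is a
highest weight crystal with $u_\lambda\otimes u_{-\nu}$ extremal if
$\lambda-\nu$ has positive level. For $\lambda-\nu=\varpi_r$ it is the
affinization of $B^{r,1}$ \cite[\S5]{K02}.

Let $X^+\in\BB(\Lambda_s)$ be the extremal element of weight
$\Lambda_0+\varpi_r$. It corresponds to
$u_{\Lambda_r}\otimes u_{-(a_r-1)\Lambda_0}$, so $X^+\otimes u_{-\Lambda_0}$
corresponds to $u_{\Lambda_r}\otimes u_{-a_r\Lambda_0}$. Hence a word in the
$\tf_i$ kills $X^+\otimes u_{-\Lambda_0}$ if and only if it kills the element
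$b^+\in B^{r,1}$ of weight $\varpi_r$.

For $X\in\BB(\Lambda_s)$ take a generic $E\in X$ and a generic $g:P_0\to E$,
and let $C(X)$ be the type over $\Qb$ of $E/gP_0$. Since $P_0$ is projective,
$g\mapsto(\psi\mapsto\psi g)$ maps onto
$\Hom_\C(\Hom(E,S_i),\Hom(P_0,S_i))$. Therefore
\[
\vp_i(C(X))=\max\{0,\vp_i(X)-\delta_{i0}\}=\vp_i(X\otimes u_{-\Lambda_0}).
\]
When this is positive, Lemma \ref{exchange} gives $\tf_iC(X)=C(\tf_iX)$. The
module $E_w$ is obtained from the point $E^+$ of $X^+$ by operators $I_i$
with $i\ne0$, so the two have the same invariants. Thus
$C(X^+)=[E^+/F_rP_s]$ is the element $b^{++}\in\cB_1(F_r)$ of weight
$\varpi_r$. It follows that the same words kill $b^+$ and $b^{++}$.

Suppose that two words have the same nonzero value on one of $b^+,b^{++}$. By
(C3) we can prolong them by a common word so that both fix this element. They
then fix the other one too, since $\varpi_r$ has multiplicity one. As the
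$\tf_i$ are injective, the original words agree on the other element as well.
By (C3), $b^+\mapsto b^{++}$ extends to an isomorphism.

(b), (c) By Proposition \ref{Demazure} and \cite[Corollary 1]{FL06}, the two
crystals have the same character. Both are regular, so they are isomorphic as
$(I\setminus\{i\})$-crystals for every $i$. These isomorphisms preserve
weights, since the weights have level zero.

If $a_r=1$, the $I_0$-crystal is $B(\ell\varpi_r)$, whose restriction to the
Levi subalgebra of $I_0\setminus\{r\}$ is multiplicity free \cite{Sch}. So
the isomorphisms for $i=0$ and $i=r$ coincide, which proves (b). In type
$D_n^{(1)}$ with $r\le n-2$, a regular crystal isomorphic to $B^{r,\ell}$
both for $I\setminus\{0\}$ and for $I\setminus\{1\}$ is isomorphic to it
\cite[Proposition 6.1]{OS}. The other nodes are covered by (b).
\end{proof}

\begin{Exa}\label{typeA}
In type $A_n^{(1)}$, $F_r$ is a generic semi-invariant of a given character.
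With a suitable labelling, $(F_1,y)$ and $(x,F_n)$ are equivariant coordinate
systems. Hence $\cB_\ell(x)\cong B^{1,\ell}$ and
$\cB_\ell(y)\cong B^{n,\ell}$. By Theorem \ref{main}(b),
$\cB_\ell(xy)\cong B^{n,\ell}\otimes B^{1,\ell}$, which is the adjoint
crystal treated in \cite{KP,P}.
\end{Exa}

\section{Quiver Varieties and Adjoint Crystals}

The adjoint crystal $\Bad$ of \cite{BFKL} is the $I_0$-crystal
$B(0)\sqcup B(\theta)$. We write $\emptyset$ for the element of $B(0)$,
$\mathsf b_\beta$ for the element of weight $\beta\ne0$, and
$\mathsf h_i=\tf_i\mathsf b_{\alpha_i}$ for the other elements of weight
zero. The $0$-arrows are
$\mathsf b_{-\theta}\to\emptyset\to\mathsf b_\theta$ and
$\mathsf b_\beta\to\mathsf b_{\beta+\theta}$. We have
$\ve(\mathsf h_i)=\Lambda_i$ and $\ve(\emptyset)=\Lambda_0$.

In view of Example \ref{typeA}, we assume through Theorem \ref{adjoint} that
$\g$ is of type $D$ or $E$. Let $j$ be the node adjacent to $0$, and put
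$J=I\setminus\{0,j\}$. Then $a_j=2$, $\theta=\varpi_j$, and $F_j$ is a generic
element of $\m^\Gamma$. The adjoint crystal of level $\ell$ is $B^{j,\ell}$.
Type $E_8^{(1)}$ has no diagram automorphism, so we shall identify this
crystal by induction on the level.

\begin{Def}
An {\it adjoint family} is a sequence $(B_m)_{m\ge1}$ of regular crystals
such that $B_m\cong\bigsqcup_{k=0}^mB(k\theta)$ as an $I_0$-crystal and
$B_a\otimes B_b\cong B_b\otimes B_a$ for all $a,b$.
\end{Def}

We shall use the following property of crystals of type $A_2$, which is clear
from tableaux. If $\ve_0(b)=\ve_j(b)=0$ and $\{i,i'\}=\{0,j\}$, then
\begin{equation}\label{A2}
\ve_i(\tf_{i'}^{\,q}\tf_i^{\,p}b)=\max\{0,p-q\}
\quad\text{whenever }\tf_{i'}^{\,q}\tf_i^{\,p}b\ne0 .
\end{equation}

\begin{Lem}\label{string}
Let $B$ be regular with $I_0$-decomposition $\bigsqcup_{k=0}^mB(k\theta)$.
\begin{enumerate}
\item[(a)] There is a $0$-string $v_{-m}\to\dots\to v_m$ in which $v_k$ and
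$v_{-k}$ are the highest and lowest elements of $B(k\theta)$.
\item[(b)] On $B(k\theta)$ we have $\ve_0,\vp_0\ge m-k$.
\item[(c)] $B$ is simple, and $B\cong\Bad$ if $m=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
All weights have squared length at most $2m^2$. So the lowest element
$v_{-m}$ of $B(m\theta)$ starts a $0$-string of length $2m$, and
$b=\te_j^{\,m}v_{-m}$ has $\ve_0(b)=\ve_j(b)=0$. By \eqref{A2}, the element
$v_k=\tf_0^{\,m+k}\tf_j^{\,m}b$ has $\ve_j=0$ for $k\ge0$. It has no
$J$-arrows, because these commute with $0$-arrows. So it is $I_0$-highest, of
weight $k\theta$. The claim for $v_{-k}$ is dual.

In a regular crystal, $\tf_i$ does not increase $\ve_0$ and $\te_i$ does not
increase $\vp_0$, for $i\ne0$. This gives (b). An extremal element of
$I_0$-dominant weight is $I_0$-highest and has $\ve_0\vp_0=0$, so it is
$v_m$. Thus $B$ is simple. If $m=1$, the other $0$-strings have length at
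most one and are determined by the weights.
\end{proof}

By \cite{Ch} and Lemma \ref{string}(c), the crystals $B^{j,m}$ form an
adjoint family.

\begin{Lem}\label{geomfamily}
Let $F^{(1)},F^{(2)},\dots$ be independent generic elements of $\m^\Gamma$.
Then the crystals $\cB_m(F^{(m)})$ form an adjoint family.
\end{Lem}
\begin{proof}
The $I_0$-decomposition follows from Proposition \ref{Demazure} and
\cite[Theorem 2]{FL06}. Let $a>b$, $F=F^{(a)}$ and $F'=F^{(b)}$. These two
invariants are coprime. The map $*$ is injective on
$\cB_a(F)\otimes\cB_b(F')$, because the submodule in the extension is the
kernel of $F$. This tensor product is connected by (C2). By (C3) and
Proposition \ref{tensor}, its image is generated under the $\tf_i$ by
$[(R/F)^{\oplus a}]*[(R/F')^{\oplus b}]$.

The class of this extension is a generic matrix over the local ring
$\Ext^1(R/F',R/F)=(R/(F,F'))^\Gamma$. Row and column operations show that its
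middle term is $(R/FF')^{\oplus b}\oplus(R/F)^{\oplus(a-b)}$. The opposite
order gives the same module. So the two tensor products have the same image
and are isomorphic.
\end{proof}

\begin{Lem}\label{core}
For every adjoint family $(B_m)$ there are an adjoint family $(B_m^\flat)$ and
isomorphisms
\[
B(\Lambda_0)\otimes B_{m+1}\cong B_m^\flat\otimes B(\Lambda_0),\qquad
u\otimes v_0\mapsto v_0\otimes u,\qquad\text{where }u=u_{\Lambda_0}.
\]
\end{Lem}
\begin{proof}
The one-element $I_0$-components of $B_a\otimes B_b$ are the
$v_k\otimes v_{-k}$ with $k\ge0$, and
$\ve_0(v_k\otimes v_{-k})=\max\{a,b\}+k$. So each isomorphism
$\mathsf R:B_a\otimes B_b\to B_b\otimes B_a$ sends $v_0\otimes v_0$ to
$v_0\otimes v_0$. Applying powers of $\tf_0$ in $B_1\otimes B_{m+1}$ gives
\[
\mathsf R(\emptyset\otimes v_k)=v_k\otimes\emptyset\quad(0\le k\le m),\qquad
\mathsf R(\emptyset\otimes v_{m+1})=v_m\otimes\mathsf b_\theta .
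\]
Let $B_m^\flat=\bigsqcup_{k\le m}B(k\theta)\subset B_{m+1}$. Since $\mathsf R$
commutes with the $I_0$-arrows, the first factor of
$\mathsf R(\emptyset\otimes b)$ always lies in $B_m^\flat$, and
\begin{equation}\label{flat}
B_m^\flat=\{b\mid\mathsf R(\emptyset\otimes b)=b\otimes\emptyset\}.
\end{equation}
On this set $\ve_0,\vp_0\ge1$ by Lemma \ref{string}(b). Applying $\te_0$ or
$\tf_0$ to the equation in \eqref{flat} shows that the set contains $\te_0b$
if $\ve_0(b)\ge2$, and $\tf_0b$ if $\vp_0(b)\ge2$. So $B_m^\flat$ becomes a
crystal when $\ve_0$ and $\vp_0$ are lowered by one. The subsets
$u\otimes B_m^\flat\subset B(\Lambda_0)\otimes B_{m+1}$ and
$B_m^\flat\otimes u\subset B_m^\flat\otimes B(\Lambda_0)$ are stable under
the $\te_i$, and $u\otimes b\mapsto b\otimes u$ preserves $\te_i,\ve_i,\vp_i$.

In the path realization by $B_1=\Bad$, any element of $B(\Lambda_0)$ is
$u\otimes p$, where $p\in B_1^{\otimes N}$ begins with $\emptyset$ and $N$ is
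large. For $b\in B_{m+1}$, applying $\mathsf R$ repeatedly turns $p\otimes b$
into $b'\otimes p'$ with $b'\in B_m^\flat$. Send $(u\otimes p)\otimes b$ to
$b'\otimes(u\otimes p')$. By \eqref{flat} this does not depend on $N$, and
moving $b'$ back to the right defines an inverse map. By the previous
paragraph it preserves $\te_i,\ve_i,\vp_i$. So it is the required isomorphism.

We check that $B_m^\flat$ is regular, using (C1). It inherits regularity from
$B_{m+1}$ for all pairs of nodes other than $\{0,j\}$. If $i\in J$ is adjacent
to $j$, then $\tf_i\tf_j\tf_0u$ is a one-element $\{0,j\}$-component. So
$B_m^\flat$ is isomorphic to a union of $\{0,j\}$-components of the regular
crystal $B_m^\flat\otimes B(\Lambda_0)$.

Finally, $B_a^\flat\otimes B_b^\flat$ is connected, by Lemma \ref{string} and
(C2). It is therefore the connected component of $v_0\otimes v_0$ in the
subgraph of $B_{a+1}\otimes B_{b+1}$ on which $\ve_0,\vp_0\ge1$. Hence
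$\mathsf R$ maps it isomorphically onto $B_b^\flat\otimes B_a^\flat$.
\end{proof}

\begin{Thm}\label{adjoint}
In types $D$ and $E$, let $F$ be a generic element of $\m^\Gamma$. Then
$\cB_\ell(F)\cong B^{j,\ell}$ for all $\ell\ge1$. In particular $B^{j,\ell}$ is
perfect of level $\ell$, and Corollary \ref{paths} gives the adjoint path of
every component, for every $\lambda$.
\end{Thm}
\begin{proof}
Put $B=\cB_\ell(F)$. We show by induction on $\ell$ that the $\ell$-th member
$B'$ of any adjoint family is isomorphic to $B$. For $\ell=1$ this is Lemma
\ref{string}(c). Let $\ell\ge2$. Lemmas \ref{geomfamily} and \ref{core} and
the induction hypothesis give an isomorphism
\[
\Theta:B(\Lambda_0)\otimes B\to B(\Lambda_0)\otimes B',\qquad
\Theta(u\otimes v_0)=u\otimes v_0 .
\]
The set $u\otimes B$ is the union of the $I_0$-components of the elements
$\tf_0^{\,k}(u\otimes v_0)$, and the $0$-strings that meet it fill
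$\{u,\tf_0u\}\otimes B$. The same holds for $B'$. So there are
weight-preserving bijections $\pi_0,\pi_1:B\to B'$ with
\[
\Theta(u\otimes b)=u\otimes\pi_0b,\qquad
\Theta(\tf_0u\otimes b)=\tf_0u\otimes\pi_1b .
\]
Since $\vp(u)=\Lambda_0$ and $\vp(\tf_0u)=\Lambda_j$, the tensor product rule
gives the following for these maps and for their inverses:
\begin{enumerate}
\item[(i)] $\pi_0$ commutes with $\te_i$ for $i\ne0$, and with $\te_0$ where
$\ve_0\ge2$;
\item[(ii)] $\pi_1$ commutes with $\te_i$ for $i\ne j$, and with $\te_j$ where
$\ve_j\ge2$;
\item[(iii)] $\pi_0b=\pi_1b$ if $\ve_0(b)=0$, as then
$\tf_0(u\otimes b)=\tf_0u\otimes b$.
\end{enumerate}
It suffices to prove that $\pi=\pi_0^{-1}\pi_1$ is the identity. Call a step
$b\mapsto\te_ib$ {\it good} if
$\ve_i(b)>\langle h_i,\Lambda_0+\Lambda_j\rangle$. By (i) and (ii), $\pi$
fixes one end of a good step if and only if it fixes the other.

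Let $\ell\ge3$ and $\lambda=(\ell-2)\Lambda_0+\Lambda_j$. By Theorem
\ref{main}, each $u_\lambda\otimes b$ can be raised to
$u_\lambda\otimes b_\lambda$, and all the steps are good. As $\pi$ has a fixed
point by (iii), it is the identity.

Let $\ell=2$. Good steps raise $u_{\Lambda_j}\otimes b$ in a highest weight
crystal, so finitely many of them lead to an element $b$ with
$\ve_i(b)\le\langle h_i,\Lambda_0+\Lambda_j\rangle$ for all $i$. If
$\ve_0(b)=0$, then $\pi b=b$. Otherwise $\ve(b)=\Lambda_0+\Lambda_j$ by (P3),
and $\ve(\pi b)=\Lambda_0+\Lambda_j$ by (i)--(iii) and (P3). It remains to see
that the elements with $\ve=\Lambda_0+\Lambda_j$ have distinct weights.

An element $b\in B(k\theta)$ with $\ve_i(b)=\delta_{ij}$ for all $i\in I_0$
gives a component of $B(\theta)\otimes B(k\theta)$ of highest weight
$\theta+\wt b$, and $k\in\{1,2\}$. Computing this product in the opposite
order shows that it is multiplicity free, with highest weights
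$k\theta+\beta$, where $\beta$ is a root or zero. So for fixed $k$ such
elements have distinct weights, and for $k=2$ these have the form
$\theta+\beta$. An element of $B(\theta)$ with $\ve_0=1$ has $\vp_0\ge1$, so
$(\wt b,\theta)\le0$. But $(\theta+\beta,\theta)\le0$ forces $\beta=-\theta$.
So only the weight zero could occur twice. Of the at most two candidates of
weight zero, one is $b_{\Lambda_j}$, and it has $\ve_0=0$.
\end{proof}

From now on let $F=xy$ in type $A$, and let $F$ be generic in $\m^\Gamma$ in
types $D$ and $E$. For a generic point $E$ of a component $X\in\BB(\lambda)$
we put
\[
T=P_\lambda/E,\qquad T_k=F^kT/F^{k+1}T,\qquad\theta_k=\udim T_k .
\]

\begin{Cor}\label{formula}
In every simply-laced type, the path of $X\in\BB(\Lambda_0)$ in $\Bad$ is
$(\dots,p_1,p_0)$, where
\[
p_k=\begin{cases}
\mathsf b_{-\cl\theta_k}&\text{if }\cl\theta_k\ne0,\\
\mathsf h_i&\text{if }\cl\theta_k=0\text{ and }\soc T_k\cong S_i
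\text{ with }i\ne0,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{Cor}
\begin{proof}
By Corollary \ref{paths}, $\wt p_k=-\cl\theta_k$, which determines $p_k$ if it
is nonzero. If $T_k=0$, then $p_k=[R/F]=\emptyset$. In the remaining case
$p_k$ is determined by the node $i$ with $\ve(p_k)=\Lambda_i$, and the
inequality in Corollary \ref{paths} forces $\soc T_k\cong S_i$.
\end{proof}

Finally, let $\g'$ be any other affine algebra. We use the foldings
\begin{gather*}
C_n^{(1)},A_{2n}^{(2)},D_{n+1}^{(2)}\hookrightarrow A_{2n-1}^{(1)},\qquad
B_n^{(1)},A_{2n-1}^{(2)}\hookrightarrow D_{n+1}^{(1)},\\
F_4^{(1)},E_6^{(2)}\hookrightarrow E_6^{(1)},\qquad
G_2^{(1)},D_4^{(3)}\hookrightarrow D_4^{(1)}
\end{gather*}
of \cite{OSS}, and call the target $\g$. A node $i$ of $\g'$ is an orbit $O_i$
of a diagram automorphism of $\g$, with $O_0=\{0\}$. Put $\gamma_i=1$, with
two exceptions. In untwisted type $\gamma_i$ is the order of the automorphism
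if $\alpha_i$ is long, and in type $A_{2n}^{(2)}$ we put $\gamma_n=2$ at the
long node $n$.

A {\it virtualization} is an injection $\rho$ from a $\g'$-crystal to a
$\g$-crystal such that
\[
\ve_t\rho=\gamma_i\ve_i,\quad\vp_t\rho=\gamma_i\vp_i\quad(t\in O_i),\qquad
\rho\tf_i=\prod_{t\in O_i}\tf_t^{\,\gamma_i}\rho .
\]
On weights it acts by $\rho(\Lambda_i)=\gamma_i\sum_{t\in O_i}\Lambda_t$.
Tensor products of virtualizations are virtualizations \cite{OSS}. A highest
weight crystal has a unique virtualization $B(\lambda)\to B(\rho\lambda)$
\cite{K96}. So the crystal $B(\Lambda_0)$ of $\g'$ is realized by a set of
components $\BB'(\Lambda_0)\subset\BB(\gamma_0\Lambda_0)$. The adjoint crystal
of $\g'$ is described as above, with $\theta=-\cl\alpha_0$ and with
$\mathsf h_i$ present when $\alpha_i$ is a weight of $B(\theta)$ \cite{BFKL}.

\begin{Thm}\label{alltypes}
The path of $X\in\BB'(\Lambda_0)$ in the adjoint crystal of $\g'$ is
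$(\dots,p_1,p_0)$, where
\[
p_k=\begin{cases}
\mathsf b_\beta&\text{if }-\cl\theta_k=\rho(\beta)\ne0,\\
\mathsf h_i&\text{if }\cl\theta_k=0\text{ and }S_t\subset T_k
\text{ for some }t\in O_i,\ i\ne0,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{Thm}
\begin{proof}
Put $\gamma=\gamma_0$. It suffices to find a virtualization $\rho$ of the
adjoint crystal of $\g'$ in $\cB_\gamma(F)$. Indeed, $\rho$ then sends
$\emptyset$ to $b_{\gamma\Lambda_0}$, so applying it letter by letter gives
the virtualization of $B(\Lambda_0)$. The formula follows as in Corollary
\ref{formula}, since $\ve(\rho\mathsf h_i)=\rho(\Lambda_i)$.

If $\g$ is of type $A$, the adjoint crystal of $\g'$ is its KR crystal
$B^{1,\gamma}$. A virtualization in
$B^{2n-1,\gamma}\otimes B^{1,\gamma}\cong\cB_\gamma(xy)$ is given in
\cite[\S3]{OSS}.

Otherwise $\{j\}$ is an orbit, joined to $0$ by a simple edge, and
$\gamma_j=\gamma$. Define $\rho$ by $\emptyset\mapsto v_0$ and by the
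virtualization $B(\theta)\to B(\gamma\theta)$ of finite type \cite{K96}. We
must check the conditions for $i=0$. They propagate along the arrows with
colours in $J'$, the set of nodes of $\g'$ other than $0$ and $j$, since these
arrows commute with $0$-arrows.

The conditions hold on $\mathsf b_{-\theta}\to\emptyset\to\mathsf b_\theta$ by
Lemma \ref{string}(a). They hold on
$\mathsf b_{-\alpha_j}\to\mathsf b_{\theta-\alpha_j}$, because the images are
the unique elements of the extremal weights $-\gamma\alpha_j$ and
$\gamma(\theta-\alpha_j)$. If $b$ is $J'$-highest with
$\langle h_0,\wt b\rangle=-1$, then $\te_jb=\mathsf b_\theta$. So every
$0$-arrow has now been checked.

It remains to show $\ve_0(\rho b)=0$ when $b\in B(\theta)$ is $J'$-highest and
$\langle h_0,\wt b\rangle=0$. Here $\ve_j(b)>0$. There is only one $0$-string
of length greater than one, so the $\{0,j\}$-component of $b$ has three or
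eight elements. In either case $b=\tf_j\tf_0b'$ with
$\ve_0(b')=\ve_j(b')=0$. Then
$\rho b=\tf_j^{\,\gamma}\tf_0^{\,\gamma}\rho b'$ has $\ve_0=0$ by \eqref{A2}.
\end{proof}

\begin{Exa}
Let $\g$ be of type $D$ or $E$. The ideal $\m$ is the point of
$\tf_0u_{\Lambda_0}$, and its path is $(\dots,\emptyset,\mathsf b_\theta)$. We
have $\Ext^1(R/F,\m)=(\m/F\m)^\Gamma$, so a generic extension of $R/F$ by $\m$
is the ideal
\[
E=gR+F\m,\qquad g\in\m^\Gamma\text{ generic}.
\]
By Theorem \ref{main} it is a generic point of a component $X$. Here
$T_1=S_0$ and $T_0=R/(F,g)$. The latter has $\cl\theta_0=0$, and its socle is
spanned by the invariant $F_xg_y-F_yg_x$. So Corollary \ref{formula} gives the
path $(\dots,\emptyset,\mathsf b_\theta,\emptyset)$ for $X$.
\end{Exa}

\end{document}
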